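\documentclass[a4paper,11pt,oneside]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{txfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\CT}{$C(4)$--$T(4)$}

\begin{document}

\title{The Nagata dimension of small cancellation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that finitely presented graphical $C(6)$ groups have Nagata dimension at most two, and that finitely presented graphical \CT{} groups have Nagata dimension at most three. For a finitely generated group with an infinite classical presentation of either type, the asymptotic dimension is still finite, whereas the Nagata dimension need not be. This answers two questions of Blufstein, Chepoi, Gui, and Osajda.
\end{abstract}

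\bigskip
In~\cite{BCGO}, Blufstein, Chepoi, Gui, and Osajda study the (Assouad--)Nagata dimension of systolic complexes with almost flat intervals. They ask whether the asymptotic or Nagata dimension is finite for classical $C(6)$ and \CT{} small cancellation groups (Question~5.2) and for their finitely presented graphical counterparts (Question~5.3). Under the metric condition $C'(\frac16)$, finitely presented groups are hyperbolic, and Sledd~\cite{S} showed that all finitely generated classical $C'(\frac16)$ groups have Nagata dimension at most two. The non-metric conditions allow flats, and they do not restrict the length of pieces. Some finiteness assumption is needed in the graphical case, since infinite graphical presentations produce groups containing expanders~\cite{Osa}.

This note settles both questions. For finite graphical presentations we bound the Nagata dimension by~2 under $C(6)$ and by~3 under \CT{} (see Theorem~\ref{thm:main}). For infinite classical presentations we bound the asymptotic dimension by~3 and~4, respectively (see Theorem~\ref{thm:infinite}), and we show that the Nagata dimension can be infinite (see Theorem~\ref{thm:example}). Surface groups attain the first of these four bounds. We do not know whether the other three can be lowered to~2.

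The strategy is that of J{\o}rgensen and Lang~\cite{JL}, who built on~\cite{FP, BDLM}: one covers the annuli around a base point and applies a Hurewicz-type theorem to the distance function. They use planarity to control the annuli. In its place we use a sequence of graphs that model the spheres, together with an integer height on these graphs whose local maxima are lowered by the projection to the preceding sphere (see Proposition~\ref{pro:height}). Projections between spheres are a basic tool for systolic complexes~\cite{JS}.

\medskip
We begin with some terminology. An {\em $s$-chain} in a metric space is a finite sequence of points with consecutive distances at most $s$. A {\em $(k,s,D)$-colouring} is a colouring with $k$ colours in which every monochromatic $s$-chain has diameter at most $D$. The space has {\em asymptotic dimension} at most $n$ if for every $s > 0$ it has an $(n+1,s,D)$-colouring for some $D$. It has {\em Nagata dimension} at most $n$ if one can take $D = cs$ for a constant $c$. In this language, Theorem~1 in~\cite{JL}, a case of the Hurewicz theorem from~\cite{BDLM}, reads as follows.

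\begin{pro} \label{pro:hurewicz}
Let $f \colon X \to \R$ be a $1$-Lipschitz function on a metric space, and let $n \ge 1$ and $c > 0$. If\/ $f^{-1}([r,r+s))$ has an $(n+1,s,cs)$-colouring for all $r \in \R$ and $s > 0$, then the Nagata dimension of $X$ is at most $n+1$.
\end{pro}

A {\em graphical presentation} is an oriented graph $\Theta$ whose edges are labelled by a finite set of generators, so that no two edges with the same label start, or end, at the same vertex. The components of $\Theta$ are assumed to be finite, with all degrees at least two. The relators of the group $G$ are the labels of closed paths. The presentation is {\em finite} if $\Theta$ is finite, and {\em classical} if all components are cycles. We assume that it satisfies $C(6)$ or \CT{} (see~\cite{OP, CCGHO}), and we put $p := 6$ or $p := 4$ accordingly. We may suppose that every generator $t$ occurs in $\Theta$. Otherwise we add a relator $[t,a][b,c]$ with new generators $a,b,c$, and $G$ is a retract of the resulting group.

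Let $X$ be the Cayley graph of $G$ with every edge divided into three. A {\em cell} is the image of a component of $\Theta$ under a label-preserving map to the Cayley graph, viewed as a subgraph of $X$. A {\em piece} of a cell $R$ is a path in $R \cap R'$ for some cell $R' \ne R$. The small cancellation conditions have the following consequences, the second one in the \CT{} case only.
\begin{itemize}
\item[(C)] A closed path in a cell that consists of fewer than $p$ pieces is null-homotopic in that cell. In particular, it traverses no edge exactly once.
\item[(T)] If $e_1,e_2,e_3$ are distinct edges at a vertex, then there are no three distinct cells containing $e_1 \cup e_2$, $e_2 \cup e_3$, and $e_3 \cup e_1$, respectively.
\end{itemize}
Let $d$ be the graph metric on the vertex set of $X$ for which two vertices are adjacent whenever they lie in a common cell. Fix $o \in G$ and put $V_n := \{v : d(o,v) = n\}$. A cell $R$ has {\em level} $n \ge 1$ if $d(o,R) = n-1$. Its vertices then lie in $V_{n-1} \cup V_n$, and $b(R) := R \cap V_{n-1}$ is its {\em base}. For $v \in V_n$, $n \ge 1$, let $\Sigma(v)$ be the non-empty set of cells of level $n$ containing $v$.

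\begin{pro} \label{pro:cells}
Let $n \ge 1$.
\begin{enumerate}
\item[\rm (i)] Cells are embedded copies of components of\/ $\Theta$. The intersection of two or more pairwise intersecting cells is a non-empty tree.
\item[\rm (ii)] For $v \in V_n$, the cells in $\Sigma(v)$ have a common vertex in $V_{n-1}$.
\item[\rm (iii)] In the $C(6)$ case, the cells of level $n$ meeting a given cell of level $n+1$ intersect pairwise, and the intersection graph of the cells has no induced $4$-cycle.
\item[\rm (iv)] In the \CT{} case, the base of a cell of level $n+1$ lies in some cell of level $n$, and among any three pairwise intersecting cells, one contains the intersection of the other two.
\end{enumerate}
\end{pro}

\begin{proof}
As cells are finite, it suffices to consider finitely many of them at a time. Any finite configuration of cells and paths lifts to a finite subpresentation, so we may assume that $\Theta$ is finite.

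In the $C(6)$ case, it is shown in Sections~6 and~7 of~\cite{OP}, extending work of Wise, that (i) holds and that the nerve of the cells is systolic. In a systolic complex there are no induced $4$-cycles, and if all vertices of a simplex $\sigma$ are at distance $k \ge 1$ from a simplex $\sigma_0$, then the common neighbours of $\sigma$ at distance $k-1$ from $\sigma_0$ span a non-empty simplex (see Section~7 in~\cite{JS}). Take for $\sigma_0$ the set of cells containing $o$. Together with (i), this gives (ii) and (iii).

In the \CT{} case, (i) and the second part of (iv) are proved in Section~6 of~\cite{CCGHO} (compare~\cite{H}), as is the fact that pairwise intersecting $d$-balls have a common vertex. By the second part of (iv) and induction on the cardinality, every finite set of $d$-diameter one lies in a cell. Now intersect the ball $B(o,n-1)$ with the unit balls around all vertices of all cells in $\Sigma(v)$. This gives (ii), because no cell contains all vertices of another. Using instead the unit balls around the base vertices of a cell of level $n+1$, we get the first part of (iv).
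\end{proof}

Next we construct the model spheres. Let $R$ be a cell of level $n$. By Proposition~\ref{pro:cells}, any two vertices of $b(R)$ are joined within $V_{n-1}$ by at most two pieces of $R$, and by at most one in the \CT{} case. Hence, by (C), every reduced piece of $R$ with both ends in $b(R)$ stays in $V_{n-1}$.

Call $v \in V_n$ {\em simple} if $\Sigma(v)$ consists of one cell, and {\em shared} otherwise. Let $v$ be shared. The intersection of any two or more cells of $\Sigma(v)$ is a tree in which $V_{n-1}$ spans a non-empty subtree. The shortest path from $v$ to this subtree does not depend on the cells chosen, as one sees by comparing with the intersection of all of them. We call this path the {\em stem} of $v$, its last edge the {\em root} of $v$, and its last vertex the {\em foot} of $v$ or of the root. Vertices that are joined within $V_n$ by a path lying in two cells of level $n$ have the same root.

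Let $\Gamma_n$ be the bipartite graph whose vertices are the cells of level $n$ and the roots of the shared vertices in $V_n$, a cell being adjacent to the roots it contains. For $v \in V_n$, let $\lambda(v) \in \Gamma_n$ be the cell in $\Sigma(v)$ if $v$ is simple, and the root of $v$ otherwise. A cell of level at least two is {\em buried} if all its base vertices are simple. We define $\pi \colon \Gamma_{n+1} \to \Gamma_n$ as follows.
\begin{itemize}
\item For a root $e$ with foot $u$, put $\pi e := \lambda(u)$.
\item In the \CT{} case, let $\pi R$ be any cell of level $n$ containing $b(R)$.
\item In the $C(6)$ case, let $\sh(R)$ be the set of cells of level $n$ that meet $R$, and choose a vertex $z_R \in R$ common to all of them. Put $\pi R := \lambda(z_R)$. This is a cell if $R$ is buried. Otherwise it is a root, and by (i) it is the root of every shared vertex of $b(R)$.
\end{itemize}
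In both cases $\lambda(v)$ is equal or adjacent to $\pi R$ for all $v \in b(R)$. Thus $\pi$ maps adjacent vertices to equal or adjacent ones. Moreover, a buried cell has the same image as all of its neighbours.

A {\em path} in $\Gamma_n$ is a sequence of vertices in which consecutive entries are equal or adjacent. Deleting repetitions and backtracks from a path $\gamma$ gives its reduced form $[\gamma]$, a subsequence of $\gamma$. Entries other than the first and the last are {\em inner}. An {\em anchor} is any vertex of $\Gamma_n$ in the $C(6)$ case, and a cell in the \CT{} case. Given a function $\kappa$, a {\em peak} is a reduced path $(a,x,a')$ with $\kappa(a) = \kappa(a') = \kappa(x) - 1$.

\begin{pro} \label{pro:height}
There is an integer function $\kappa$ on the vertices of the graphs $\Gamma_n$, changing by exactly one along every edge, such that the following holds for all $n \ge 1$.
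\begin{enumerate}
\item[\rm (1)] For $x \in \Gamma_{n+1}$ we have $\kappa(\pi x) \le \kappa(x)$, and $\kappa(x) \le \kappa(\pi x) + 2$ if $x$ is buried.
\item[\rm (2)] If $(a,x,a')$ is a peak in $\Gamma_{n+1}$, then $\kappa(\pi x) < \kappa(x)$ or $\pi a = \pi a'$.
\item[\rm (3)] Let $\gamma$ be a reduced path in $\Gamma_{n+1}$, and let $y$ be an inner anchor of\/ $[\pi\gamma]$. Then $\gamma$ has an inner anchor $x$ with $\pi x = y$ such that $x$ is buried or $\kappa(x) = \kappa(y)$. In the $C(6)$ case, $x$ is buried if $y$ is.
\end{enumerate}
\end{pro}

The two cases are treated separately. For (3), both rely on the following observation. In the universal cover of $\Gamma_n$, a lift of $y$ separates the ends of the lift of $\pi\gamma$. Hence $\gamma$ has a subpath
\begin{equation} \label{eq:cross}
x_0,x_1,\ldots,x_k,x_{k+1} \quad \text{with } \pi x_1 = \ldots = \pi x_k = y,
\end{equation}
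where $k \ge 1$ and $\pi x_0$, $\pi x_{k+1}$ are distinct neighbours of $y$.

\begin{proof}[Proof in the $C(6)$ case]
Call a root in $\Gamma_{n+1}$ {\em solid} if it lies in two unburied cells $S,S'$ with $\pi S \ne \pi S'$. Its foot is then a simple vertex of some cell $D$ of level $n$. The vertices $z_S,z_{S'} \in D$ are joined through this foot by two pieces within $V_n$. Adding their stems, we infer from (C) that
\begin{itemize}
\item[($*$)] the feet of $\pi S$ and $\pi S'$ are distinct and are not joined by a piece of $D$. In particular, $D$ has level at least two and is not buried.
\end{itemize}
Put $\kappa(R) := 1$ for cells of level one. For the other cells, put $\kappa(R) := \kappa(\pi R) + 1$ if $R$ is buried, and $\kappa(R) := \kappa(\pi R)$ if not. For a root $e$, put $\kappa(e) := \kappa(\pi e)$ if $e$ is solid, and $\kappa(e) := 1 + \min\{\kappa(R) : e \subset R\}$ otherwise.

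We check inductively that $\kappa$ changes by one along the edges at a root $e$. This is clear at level one. If $e$ is solid, then the buried cells at $e$ are mapped to $\pi e$, and the others to neighbours of $\pi e$, so the claim holds. If $e$ is not solid, then all unburied cells at $e$ have the same image $g$, and all buried ones have the same image $D$. When both kinds occur, $g$ is adjacent to $D$, thus $\kappa(D) + 1 \in \{\kappa(g),\kappa(g)+2\}$. This proves the claim and shows that $\kappa(e) = \kappa(R) + 1$ for every unburied cell $R$ at a non-solid root $e$. Assertion~(1) needs an argument only for non-solid roots $e$. Choose $R \supset e$ with $\kappa(R) = \kappa(e) - 1$; then $\kappa(\pi e) \le \kappa(\pi R) + 1 \le \kappa(e)$.

Put $\sh(R) := \emptyset$ at level one. We prove three statements by induction on the level, the first two for levels at least two.
\begin{itemize}
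\item[(a)] If $(R,e,R')$ is a peak at a root and $R,R'$ are unburied, then $\pi R = \pi R'$.
\item[(b)] If $(e,S,e')$ is a peak at an unburied cell, then $\pi e = \pi e'$, and this is a cell.
\item[(c)] If $(R,e,R')$ is a peak at a root, then $\sh(R)$ and $\sh(R')$ are nested.
\end{itemize}
If (a) fails, then $e$ is solid, and $(\pi R,\pi e,\pi R')$ is a peak. By ($*$), statement (b) applies to this peak. Thus the feet of $\pi R$ and $\pi R'$ lie in a common cell of lower level, contrary to ($*$).

In (b), the roots $e,e'$ must be solid. Suppose that the cells $R := \pi e$ and $R' := \pi e'$ are distinct. Then $(R,\pi S,R')$ is a peak, and by (c) we may assume that $\sh(R) \subset \sh(R')$. Choose an unburied cell $S' \supset e$ with $\pi S' \ne \pi S$, and let $u,u'$ be the feet of $\pi S,\pi S'$. By ($*$), $R$ has level at least two, so $u'$ lies in some $D \in \sh(R)$. The cells $R,R',D$ meet pairwise and hence have a common vertex $w$. Now go from $z_{S'}$ to $z_S$ along two pieces as above, then down the stem to $u$ and on to $w$ in $R \cap R'$, then to $u'$ in $R \cap D$, and up the stem of $z_{S'}$. This closed path in $R$ consists of five pieces and traverses the edge $\pi S$ once, contrary to (C).

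In (c), if $R$ is buried, then the only cell in $\sh(R)$ contains the foot of $e$ and so belongs to $\sh(R')$. If neither cell is buried, then by (a) all cells in $\sh(R) \cup \sh(R')$ contain a common root. Any $D \in \sh(R) \setminus \sh(R')$ and $D' \in \sh(R') \setminus \sh(R)$ would then give an induced $4$-cycle $R,R',D',D$.

Now let $(a,x,a')$ be a peak with $\kappa(\pi x) = \kappa(x)$. If $x$ is a cell, it is unburied, and (b) applies. If $x$ is a root, then a buried neighbour would have height $\kappa(x)+1$, so (a) applies. This proves (2).

For (3), consider \eqref{eq:cross}. An edge is collapsed by $\pi$ if its cell is buried or the foot of its root is shared. Hence $\pi$ exchanges cells and roots on the edges $x_0x_1$ and $x_kx_{k+1}$. If $y$ is a root, take the unburied cell $x := x_1$. If $y$ is a cell and $k = 1$, take the solid root $x := x_1$; here $y$ is not buried, by ($*$). If $y$ is a cell and $k > 1$, then $x := x_2$ is a buried cell.
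\end{proof}

\begin{proof}[Proof in the \CT{} case]
If $R,R' \in \Sigma(v)$ both meet a cell $D$ of lower level, then $v \notin D$, so Proposition~\ref{pro:cells}(iv) gives
\begin{equation} \label{eq:nested}
R \cap D \subset R' \quad \text{or} \quad R' \cap D \subset R.
\end{equation}
In particular, $b(R)$ and $b(R')$ are nested if both lie in $D$. Call $v$ {\em solid} if $\Sigma(v)$ contains two cells whose bases are not nested. Call a cell {\em spanning} if its base contains shared vertices with distinct roots. By (i), such a base lies in only one cell of lower level.

We define $\kappa$ on all vertices of $X$ as well as on the cells, starting from $\kappa(o) := 0$. For a cell $R$, put $\kappa(R) := \kappa(\pi R)$ if $R$ is spanning, and $\kappa(R) := 1 + \min_{b(R)} \kappa$ otherwise. For a solid vertex $v$ with foot $u$, put $\kappa(v) := \kappa(u)$. For any other $v \ne o$, put $\kappa(v) := 1 + \min_{\Sigma(v)} \kappa$. A root in $\Gamma_n$ receives the value of its endpoint in $V_n$. We say that $v \in D$ is {\em low} in the cell $D$ if $\kappa(v) < \kappa(D)$. The following three facts are immediate, in this order, by induction on the level.
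\begin{itemize}
\item[(a)] If $b(R)$ lies in a cell $D$ of lower level, then $\kappa(R) - \kappa(D) \in \{0,2\}$. The value is $0$ if and only if $R$ is spanning or $b(R)$ contains a vertex that is low in $D$.
\item[(b)] If $b(R) \subset b(R')$, then $\kappa(R) - \kappa(R') \in \{0,2\}$.
\item[(c)] If $v \in R$, then $|\kappa(v) - \kappa(R)| = 1$.
\end{itemize}
Furthermore, by distinguishing whether or not $v$ is solid, we get from (c):
\begin{itemize}
\item[(d)] Let $v$ be shared. Then $\kappa(u) \le \kappa(v)$ if $u$ is the foot of $v$, and also if $u$ has the same root as $v$ and $\Sigma(v) \subset \Sigma(u)$.
\end{itemize}
It follows that $\kappa(\lambda(v)) \le \kappa(v)$ for all $v \ne o$, and (1) is a consequence of (a) and (d). We need two more facts about a cell $S$ whose base lies in a cell $D$ of lower level.
\begin{itemize}
\item[(e)] If $v,v' \in b(S)$ are shared and have distinct roots, then no $D_1 \in \Sigma(v) \setminus \{D\}$ contains $b(D)$.
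\item[(f)] The vertices of $b(S)$ that are low in $D$ are shared and all have the same root.
\end{itemize}
If (e) fails, go from $v$ down its stem and on to the foot of $v'$ in $D \cap D_1$, then up the stem of $v'$, and back to $v$ in $D \cap S$. These three pieces contradict (C).

We prove (f) by induction. Simple vertices are not low. Suppose that $v,v' \in b(S)$ are low and have distinct roots, and let $u,u'$ be their feet. If $v$ were not solid, then by (e) the cell $D$ would have the largest base in $\Sigma(v)$, and (b) would give $\kappa(v) = \kappa(D) + 1$. So $v$ is solid, and some $D_1 \in \Sigma(v)$ has a base not contained in $E := \pi D$. Put $E_1 := \pi D_1$. Then $u \in E \cap E_1$ is shared, and $D \cap E_1 \subset D_1$ by \eqref{eq:nested}. Choose $D_2$ and $E_2$ for $v'$ in the same way. If $u,u'$ have distinct roots, then $D$ is spanning and $\kappa(u) = \kappa(u') = \kappa(E) - 1$, contrary to the induction hypothesis. Otherwise $D,E_1,E_2$ meet pairwise and have a common vertex $w$. Then the path from $v$ through $u$ to $w$ in $D \cap D_1$, on through $u'$ to $v'$ in $D \cap D_2$, and back to $v$ in $D \cap S$ contradicts (C).

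We turn to (2). If $(e,S,e')$ is a peak at a cell and $\kappa(\pi S) = \kappa(S)$, then by (d) the feet of $e,e'$ are low in $\pi S$, so $\pi e = \pi e'$ by (f). For peaks at roots we prove (2) together with the following statement, which is trivial at level one.
\begin{itemize}
\item[(g)] If $(R,e,R')$ is a peak at a root, then $b(R)$ and $b(R')$ are nested.
\end{itemize}
Let $u$ be the foot of $e$, and put $m := \kappa(e)$, $D := \pi R$, and $D' := \pi R'$. If $D = D'$, both claims hold. If $\kappa(u) < m$, they hold as well, because the other endpoint of $e$ is then not solid. So assume that $D \ne D'$ and $\kappa(u) = m$. Then $u$ is shared, with root $\pi e$, and $\kappa(D) = \kappa(D') = m-1$ by (a) and (c). The bases of $D,D'$ are nested. Otherwise $u$ and the upper endpoint of $\pi e$ would be solid, and $(D,\pi e,D')$ would be a peak violating (g) at the preceding level. Say $b(D) \subset b(D')$. By (e), $R$ is not spanning. As $\kappa(R) = \kappa(D)$, some $u_1 \in b(R)$ is low in $D$, and its root must be $\pi e$. Hence $\kappa(\pi e) \le \kappa(u_1) = m-2$, which proves (2).

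Suppose in addition that $b(R),b(R')$ are not nested, so that $R \cap D' \subset R'$ by \eqref{eq:nested}. By (d), some cell in $\Sigma(u_1)$ misses $u$, hence so does the stem of $u_1$. By (C), the reduced path from $u$ to $u_1$ in $R \cap D$ is the reduction of the path formed by the two stems. It therefore begins with the first edge $h$ of the stem of $u$, and $h \subset R \cap D' \subset R'$. Now take a reduced path in $R \cap D$ from $u$ to a vertex outside $R'$, and thus outside $D'$. It leaves the stem of $u$ along some edge $g$. If this happens at $u$, then $e \cup g \subset R$, $g \cup h \subset D$, and $h \cup e \subset R'$. Otherwise it happens between two consecutive edges $h_1,h_2$ of the stem, and $h_1 \cup g \subset R$, $g \cup h_2 \subset D$, and $h_2 \cup h_1 \subset D'$. Both cases contradict (T), so (g) holds.

Finally, in \eqref{eq:cross} the vertices $x_0,x_{k+1}$ are roots, and $x_1,x_3,\ldots,x_k$ are cells with bases in $y$. Consecutive bases are nested by \eqref{eq:nested}. If none of these cells were spanning or buried, then the shared vertices in each base would determine exactly one root, the same for all of them. This would give $\pi x_0 = \pi x_{k+1}$. Thus (3) holds.
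\end{proof}

For $x \in \Gamma_n$ and $1 \le T < n$, let $\omega_T(x)$ be the number of buried cells among $x,\pi x,\ldots,\pi^{T-1}x$. The images of two adjacent vertices merge as soon as one of them is buried. Hence $\omega_T$ is $1$-Lipschitz, and
\begin{equation} \label{eq:merge}
\pi^T x = \pi^T x' \quad \text{if $x,x'$ are adjacent and $\omega_T(x) > 0$.}
\end{equation}

\begin{lem} \label{lem:drop}
Let $\gamma$ be a path in $\Gamma_n$, let $1 \le T < n$, and suppose that $[\pi^T\gamma]$ has length greater than $2T$. Then $\gamma$ contains a vertex $x$ such that $\pi^j x$ is an inner vertex of\/ $[\pi^j\gamma]$ for $j = 0,\ldots,T$ and
\[
\kappa(x) \le \max\nolimits_\gamma \kappa - T + 2\,\omega_T(x).
\]
\end{lem}

\begin{proof}
Let $\mu$ be a reduced path on which $\kappa \le m$. Every inner vertex of height $m$ is the middle of a peak. By Proposition~\ref{pro:height}(2), its image has smaller height or can be deleted from $\pi\mu$ without changing $[\pi\mu]$. Thus $\kappa \le m-1$ at all inner vertices of $[\pi\mu]$.

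Applying this to the middle parts of successive images, we find that $\kappa \le \max_\gamma \kappa - j$ at all entries of $[\pi^j\gamma]$ except possibly the first $j$ and the last $j$. For $j = T$ there remain two adjacent entries, one of which is an anchor $y$. Now lift $y$ by $T$ applications of Proposition~\ref{pro:height}(3). The height changes only when the lift is buried, and then by at most~2.
\end{proof}

We can now colour the annuli.

\begin{thm} \label{thm:main}
The Nagata dimension of $(X,d)$ is at most $2$ in the $C(6)$ case and at most $3$ in the \CT{} case. If the presentation is finite, then the same bounds hold for $G$ with a word metric.
\end{thm}

\begin{proof}
For a finite presentation, $d$ is bi-Lipschitz equivalent on $G$ to the word metric. By Proposition~\ref{pro:hurewicz} for $f := d(o,\cdot\,)$, it thus suffices to find a $(2,s,cs)$-colouring, respectively a $(3,s,cs)$-colouring, of $A := f^{-1}([r,r+s))$. As $d$ is integer valued, we may assume that $r$ and $s \ge 1$ are integers. We may also assume that $r > 13s$, for otherwise $A$ has diameter at most $28s$. Put $w := 2s$ and $n := r-s$, so that $n > 6w$.

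For $v \in V_j$ with $j \ge n$, put $\Lambda(v) := \pi^{j-n}\lambda(v) \in \Gamma_n$. If $v$ lies in a cell $R$, then $\Lambda(v)$ is equal or adjacent to the image of $R$ in $\Gamma_n$. Hence points of $A$ at distance at most $s$ have images at distance at most $w$. An $s$-chain in $A$ therefore gives a path $\gamma$ in $\Gamma_n$, every vertex of which is within distance $w/2$ of the image of the chain.

We shall colour $\Gamma_n$, and thereby $A$, so that $[\pi^{6w}\gamma]$ has length at most $12w$ whenever the chain is monochromatic. This will complete the proof. Indeed, the vertices of the graphs $\Gamma_j$ are subsets of $X$ of $d$-diameter one, adjacent vertices meet, and $d(x,\pi x) \le 1$ and $d(v,\lambda(v)) \le 1$ for all $x$ and $v$. So the ends of the chain will be at distance at most $cs$ for a universal constant $c$.

In the $C(6)$ case, put $L := 2w$ and
\[
\phi := \kappa \circ \pi^L + \omega_L.
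\]
By \eqref{eq:merge}, at most one of the two summands changes along an edge, so $\phi$ is $1$-Lipschitz. Colour by the parity of $\lfloor \phi/w \rfloor$. This integer is constant on a monochromatic chain, thus $\phi$ varies by less than $2w$ on $\gamma$. Suppose first that $\omega_L = L$ at some vertex of $\gamma$. As we move from there along $\gamma$, the map $\pi^L$ stays constant up to and including the first zero of $\omega_L$. At such a zero, $\phi$ would have dropped by $2w$. So there is none, and $\pi^L$ is constant on $\gamma$. Suppose next that $\omega_L < L$ on $\gamma$. By the last part of Proposition~\ref{pro:height}(3), no $[\pi^j\gamma]$ with $j \ge L$ has a buried inner vertex. Since $\kappa$ varies by less than $4w$ on $\pi^L\gamma$, Lemma~\ref{lem:drop} for this path and $T := 4w$ shows that $[\pi^{6w}\gamma]$ has length at most $8w$.

In the \CT{} case, put $T := 6w$. Give the third colour to the vertices with $\omega_T \ge w$, and colour the others by the parity of $\lfloor \kappa/w \rfloor$. For a chain of the third colour, $\omega_T > 0$ on $\gamma$, so $\pi^T$ is constant on $\gamma$ by \eqref{eq:merge}. For a chain of another colour, $\omega_T < 3w/2$ on $\gamma$, and $\kappa$ varies by less than $2w$. By Lemma~\ref{lem:drop}, the length of $[\pi^T\gamma]$ is at most $12w$.
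\end{proof}

For an infinite presentation, $d$-balls are unbounded in the word metric. We estimate their dimension by induction on the radius, as Osin~\cite{Osi} did for relatively hyperbolic groups.

\begin{lem} \label{lem:balls}
If the presentation is classical, then $B_n := V_0 \cup \ldots \cup V_n$ has asymptotic dimension at most $1$ with respect to the path metric of $X$.
\end{lem}

\begin{proof}
In this proof all distances are path distances. There are finitely many $G$-orbits of paths of a given length, and a path that is not a piece lies in at most one cell. Hence:
\begin{itemize}
\item[($\dagger$)] If a cell contains a path of length at most $\ell$ that is not a piece, then the length of the cell is bounded in terms of $\ell$.
\end{itemize}
For $j \ge 1$, let $F_j$ be the subgraph of $X$ induced by $V_j$. Every edge of $X$ has a subdivision vertex as an endpoint and lies in all cells through that vertex. It follows that an edge between shared vertices of $F_j$ belongs to the stem of one of them, and that an edge from $V_j$ to a shared vertex of $V_{j+1}$ is the root of that vertex. So the shared vertices of $F_j$ span a forest, with one tree for each root. Since a cell $R$ of level $j$ is a cycle and the stems run along it, its simple vertices form a single arc, and all edges of $F_j$ at these vertices lie in $R$. If both neighbours of the arc in $R$ are shared vertices of $V_j$, we call the arc together with them the {\em ear} of $R$. The two ends of an ear have distinct roots.

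We first claim that a reduced path of length at most $s$ with ends in $V_j$ and interior in $V_{j+1}$ can be replaced by a path in $F_j$ with the same ends and with length bounded in terms of $s$. Assign trivial stems to the ends, and follow the path. Between consecutive shared vertices, the foot is unchanged and the length of the stem changes by one. When the path passes through the arc of a cell $R$, that cell consists of the previous stem, this passage, the next stem, and the base. The last two make up at most $p-2$ pieces, so the first two do not form a piece. By ($\dagger$), this bounds the length of $R$, hence that of the next stem and of the base joining the two feet. The claim follows by induction along the path.

Now let $n \ge 1$ and $s \ge 1$. By repeated use of the claim, there is an integer $t$ such that any two points of $V_n$ at distance at most $s$ from each other and more than $s$ from $B_{n-1}$ are joined in $F_n$ by a path of length at most $t$. Put $\ell := 100t$, and let $r > \ell$ exceed the bound in ($\dagger$) for $4\ell$. Call an ear {\em short} if its length is at most $2\ell$. Let $H$ be obtained from $F_n$ by deleting the arcs of all short ears that come within distance $r$ of $B_{n-1}$.

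Consider a short ear in $H$, with cell $R$. Extending it by $\ell$ along $R$ at both ends gives a path $P_R$ in $V_n$, which is a piece by the choice of $r$. In the $C(6)$ case this is impossible, as $R$ would consist of five pieces. In the \CT{} case we use (e), (f), and (g) from the proof of Proposition~\ref{pro:height}. Since $P_R$ contains a simple vertex, it lies in the base of a cell of level $n+1$, and this base lies in $R$. By (f), the ear has an end whose root is not the root of any low vertex of $P_R$. Choose such an end and call it a {\em tail}. Suppose that the tails of two distinct cells $R,R'$ are within distance $\ell$ in the tree of a root $e$. Their stems meet at a vertex $v \in P_R \cap P_{R'}$. By (e), the bases of $R,R'$ are not nested, so $v$ is solid and $\kappa(e) = \kappa(v) = \kappa(R) + 1 = \kappa(R') + 1$. This contradicts (g).

In every short ear of $H$, mark the edge at its tail. In every other ear, mark an edge at distance at least $\ell$ from both ends, and call one of its endpoints a tail. The unmarked edges of $H$ form a forest, and the tails of distinct marked edges are at distance at least $\ell$ in this forest. Let $Z$ be the union of the spheres of radius $\ell/4$ around the tails, taken in the forest. Distinct spheres are at distance at least $\ell/4$ in $H$. Indeed, a shorter reduced path starting on a sphere can cross marked edges only towards their tails, and so reaches no other sphere.

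After the removal of $Z$, every tree of the forest contains at most one tail. Thus every component of $H \setminus Z$ has at most one cycle. Colour each component by the parity of $\lfloor \delta/t \rfloor$, where $\delta$ is the distance from a base point in it. By cutting the cycle opposite the base point, one sees that this is a $(2,t,10t)$-colouring of the component. Now give the first colour to all vertices within distance $t$ of $Z$. Since $\ell/4 > 14t$, no monochromatic $t$-chain comes within distance $t$ of two distinct spheres. We obtain a $(2,t,\ell)$-colouring of $H$.

This restricts to a $(2,s,\ell)$-colouring of the set of points in $B_n$ at distance more than $r + 2\ell + s + t$ from $B_{n-1}$. The rest of $B_n$ lies in a bounded neighbourhood of $B_{n-1}$. By induction on $n$, it has a $(2,\ell+2s,D)$-colouring for some $D$. Together they form a $(2,s,D+2\ell+2s)$-colouring of $B_n$.
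\end{proof}

Suppose that a finitely generated group $G$ acts isometrically on a metric space of asymptotic dimension at most $k$, and that the sets $\{g \in G : d(o,go) \le n\}$ all have asymptotic dimension at most $m$ in the word metric. By Theorem~2 in~\cite{BD}, the asymptotic dimension of $G$ is then at most $k+m$. Thus Theorem~\ref{thm:main} and Lemma~\ref{lem:balls} yield the next result.

\begin{thm} \label{thm:infinite}
A finitely generated group with a possibly infinite classical $C(6)$ presentation has asymptotic dimension at most $3$. For a classical \CT{} presentation, the asymptotic dimension is at most $4$.
\end{thm}

It remains to show that linear control fails in this generality. We subdivide graphs in order to label them, a familiar device in graphical small cancellation theory (compare~\cite{G}).

\begin{thm} \label{thm:example}
For every $q \ge 6$ there is a group of infinite Nagata dimension with a classical $C(q)$--$T(4)$ presentation on two generators.
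\end{thm}

\begin{proof}
Take a sequence of expanders $\Delta_i$, each consisting of a path and a perfect matching of its vertices (a random matching will do). Orient the path forwards and the matching edges backwards. Put $N := 100q$, and choose disjoint intervals $[K_i,2K_i]$ with $K_i \ge 3$ sufficiently large. To every edge of $\Delta_i$ assign a word
\[
W = b\,a^{k_1} b\,a^{k_2} b \cdots b\,a^{k_N} b, \qquad k_1,\ldots,k_N \in [K_i,2K_i],
\]
so that no exponent is used twice. Subdivide the edge and label it by $W$ if it belongs to the matching, and by $aWa$ otherwise. Its length is then between $NK_i$ and $3NK_i$. This defines a graphical presentation of a group $G$.

Each block $ba^{k_j}b$ is read at only one place, and a reduced path in the $i$-th component containing no complete block has length at most $6K_i$. So the graphical $C'(\frac16)$ condition holds, and the components embed isometrically into the Cayley graph (apply Theorem~1 in~\cite{Ol} to the finite subpresentations). Hence $G$ contains rescaled copies of all $\Delta_i$ with distortion at most~3. If its Nagata dimension were finite, the $\Delta_i$ would have uniformly finite asymptotic dimension, which is impossible for expanders.

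The group $G$ is also presented by the cycles formed by one matching edge and a segment of the path. A block on a matching edge occurs in only one of these relators, and only once, so it lies in no piece. Thus at least $N/2 \ge q$ pieces are needed to write a relator. Finally, all these relators are positive words in $a,b$. Cancellation can therefore occur only between a relator and the inverse of a relator, which gives $T(4)$.
\end{proof}

\end{document}
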